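# Talaska's formula by moving one source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talaska's formula expresses each maximal minor of Postnikov's boundary measurement matrix as a ratio of two flow polynomials. We give a short proof from the definitions. We let one source of a flow move through the network, and sign each configuration by the number of its edges that pass to the left of that source. An identity at a single vertex then shows that the flow polynomials satisfy the cofactor expansion of the minors. The same argument gives the formula for arbitrarily oriented networks, with no reduction to the perfectly oriented case.

## 1. The theorem and its known proofs

### Definitions

A *network* is a finite directed graph embedded in a disk, with a formal variable $x_e$ on each edge $e$. Loops and multiple edges are allowed. The boundary vertices $b_1,\dots,b_n$ are numbered clockwise. Each meets at most one edge and is designated a source or a sink. Let $I\subseteq[n]$ index the sources. The network is *perfectly oriented* if every interior vertex has exactly one incoming edge or exactly one outgoing edge.

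The weight $\operatorname{wt}$ of a walk or of a set of edges is the product of its edge variables. For a walk $P$ from a source $b_i$ to a sink $b_j$, round its corners and bend its ends so that both end tangents point along the chord from $b_i$ to $b_j$. The *winding index* $\operatorname{wind}(P)$ is the signed number of full turns made by the tangent. This integer varies continuously, and so does not change, when the drawing is deformed with the disk kept convex. Define the formal power series

$$M_{ij}=\sum_{P:\,b_i\leadsto b_j}(-1)^{\operatorname{wind}(P)}\operatorname{wt}(P),$$

and put $M_{ij}=\delta_{ij}$ for $i,j\in I$.

Let $s_K(i,j)$ be the number of elements of a set $K$ strictly between $i$ and $j$. The *boundary measurement matrix* is

$$A=\big((-1)^{s_I(i,j)}M_{ij}\big)_{i\in I,\ j\in[n]}.$$

For $J\subseteq[n]$ with $|J|=|I|$, let $\Delta_J$ be its minor in the columns $J$.

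For a set $D$ of edges, define the formal sum of vertices

$$\partial D=\sum_{e\in D}\big(\operatorname{tail}(e)-\operatorname{head}(e)\big).$$

A *flow from $I$ to $J$* is a set $F$ of edges with

$$\partial F=\beta_J:=\sum_{p\in I}b_p-\sum_{q\in J}b_q .$$

It touches exactly the boundary vertices indexed by the symmetric difference $I\triangle J$.

In a perfectly oriented network, a flow has at each interior vertex either no edges, or one incoming and one outgoing edge. So the flows from $I$ to $J$ are the vertex-disjoint unions of cycles and of paths joining $I\setminus J$ to $J\setminus I$, as in [11]. The *conservative* flows are those with $J=I$.

**Theorem 1** (Talaska [11, Theorems 1.1 and 3.2]). *In a perfectly oriented network, let $Z_J$ be the sum of the weights of the flows from $I$ to $J$. Then $\Delta_J=Z_J/Z_I$ for every $J$.*

### Previous proofs

Postnikov [9] proved by induction that $\Delta_J$ is a subtraction-free rational expression. Talaska [11] proved Theorem 1 by a sign-reversing involution on pairs consisting of a conservative flow and a family of walks. The involution either swaps tails or transfers a cycle. Her proof also needs an expansion of $\Delta_J$ by crossing numbers, and an analysis of how crossing numbers and winding indices change under tail swapping.

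The shortest other route I know is determinantal. Machacek [8] carried it out for networks on surfaces; see also Izosimov [5] for signs obtained from turning numbers. To give Theorem 1, this route needs four ingredients:

1. a conversion of the winding signs into signs on edges;
2. the Lindström–Gessel–Viennot formula for graphs with cycles, proved by an involution in [12] and algebraically in [2];
3. the theorem that a simple closed curve has rotation number $\pm1$;
4. the fact that disjoint paths induce a noncrossing matching, and a computation of the sign of that matching.

Speyer [10] gave a short proof that the corresponding dimer partition functions are the maximal minors of some matrix. That argument does not identify the matrix with the signed walk sums above.

### What is new

The theorems here are Talaska's; the contribution is the proof. It uses no involution on walks and none of ingredients 2–4. In place of ingredient 1 it uses only the direct count (2) below. It never considers more than one walk at a time, and never decomposes a flow into paths and cycles. Its only fact about determinants is cofactor expansion with a repeated row. Its only cancellation is between two terms at one vertex.

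Section 3 proves Talaska's formula for arbitrary orientations by the same argument. In [11], that formula is deduced from Theorem 1 using Postnikov's transformation of networks. Here only the check at one vertex changes.

The underlying ideas have precedents. Signed sums over configurations with a free end, satisfying local linear relations, are the order–disorder correlators or fermionic observables of the Ising model [6, 7, 3]. Measuring the winding of network walks against a fixed direction is due to Gekhtman, Shapiro and Vainshtein [4]. The closest work is by Abenda and Grinevich [1], who study walk sums from interior edges and their linear relations. Adapting the summation procedures of [9, 11], they express these sums through flows with a single path, signed using the winding of that path. We allow any number of paths, sign them by a crossing count, and verify the relations directly on flows. This is what yields all the minors.

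## 2. Proof of Theorem 1

We write $[S]$ for $1$ if the statement $S$ is true and $0$ otherwise. We use $+$ and $-$ for adding an element to a set and removing one.

### Step 1. A recursion for the minors

Fix $J\ne I$ and $i\in I\setminus J$, and put $U=(I\triangle J)-i$. Place a second copy of row $i$ on top of $A$ and keep the columns $J+i$. The resulting determinant is zero, and expanding along the top row gives

$$\Delta_J=\sum_{j\in J}(-1)^{s_J(i,j)}A_{ij}\,\Delta_{J+i-j}
=\sum_{j\in J\setminus I}(-1)^{s_U(i,j)}M_{ij}\,\Delta_{J+i-j}.$$

Each set $J+i-j$ in the last sum shares one more element with $I$ than $J$ does. So this recursion and $\Delta_I=1$ determine all the minors. The polynomial $Z_I$ has constant term $1$, so it is invertible as a power series. It therefore suffices to prove

$$Z_J=\sum_{j\in J\setminus I}(-1)^{s_U(i,j)}M_{ij}\,Z_{J+i-j}.\tag{1}$$

Let $e_p$ denote the edge at $b_p$, if there is one. If $b_i$ is isolated, both sides of (1) vanish, so assume that $e_i$ exists.

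### Step 2. A convenient drawing

Deform the disk into a rectangle with $b_1,\dots,b_n$ from left to right on its top side. Take the edges to be polygonal lines without horizontal segments, bent so that they meet each interior vertex from above. Then subdivide the edges at all their local maxima and minima. We replace the weight of a subdivided edge by the product of new variables for its pieces. This changes neither side of (1) and preserves perfect orientation.

Now every edge is strictly monotone in height, and *the edges at an interior vertex lie all above it or all below it*. Order the edges at each vertex from left to right by $<$.

For a walk $P$, let $w(P)$ be the number of times it passes from an edge $e$ to an edge $g<e$. If $P$ runs from $b_i$ to a sink $b_j$, then

$$\operatorname{wind}(P)\equiv w(P)+[j<i]\pmod 2.\tag{2}$$

Indeed, between its ends the rounded walk has a horizontal tangent exactly once at each visit to a vertex, and $w(P)$ of these tangents point left. Their total number is odd, since $P$ starts downward and finishes upward. The number of full turns has the parity of the number of times the tangent crosses the direction opposite to the chord. That direction is left if $i<j$ and right if $j<i$, which gives (2).

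### Step 3. Moving the source

For any vertex $v$, let

$$\mathcal D_v=\{D:\ \partial D=\beta_J-b_i+v\}.$$

These are the flows from $I$ to $J$ with the source $b_i$ moved to $v$.

Let $e$ be an edge from $u$ to $v$, and let $D\in\mathcal D_u\cup\mathcal D_v$. Choose a point of $e$ that is not at the height of any vertex. Let $c(e,D)$ be the number, modulo $2$, of edges of $D$ that cross the open horizontal ray going left from that point.

The choice of point does not matter. As it slides along $e$, the count changes only when the ray passes an interior vertex other than $u$ and $v$. The edges of $D$ at that vertex are even in number, and they all appear or all disappear together.

Adding $e$ is a bijection from $\{D\in\mathcal D_v: e\notin D\}$ to $\{D\in\mathcal D_u: e\in D\}$, and it preserves $c(e,D)$. So we may define a polynomial $f(e)$ by either of the formulas

$$f(e)=\sum_{\substack{D\in\mathcal D_v\\ e\notin D}}(-1)^{c(e,D)}\operatorname{wt}(D),
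\qquad
x_ef(e)=\sum_{\substack{D\in\mathcal D_u\\ e\in D}}(-1)^{c(e,D)}\operatorname{wt}(D).\tag{3}$$

**Lemma.** *If the head $v$ of $e$ is an interior vertex, then*

$$f(e)=\sum_{g:\ \operatorname{tail}(g)=v}(-1)^{[g<e]}\,x_g\,f(g).$$

*Proof.* Use the first formula of (3) on the left and the second on the right. Both sides become sums over $D\in\mathcal D_v$. Fix such a $D$. On the left, its weight occurs with sign $(-1)^{c(e,D)}$ if $e\notin D$, and does not occur otherwise. On the right, it occurs with sign $(-1)^{[g<e]+c(g,D)}$ for each $g\in D$ leaving $v$.

The edges at $v$ cross a nearby horizontal line consecutively. Computing $c$ on this line gives, for every edge $g$ at $v$,

$$c(g,D)\equiv c_0+\#\{d\in D\text{ at }v:\ d<g\},\tag{4}$$

where $c_0$ does not depend on $g$. At $v$, the set $D$ has one more outgoing than incoming edge. There are two cases.

- **No edge of $D$ enters $v$.** Then $D$ has a single edge $g$ at $v$. By (4), the sign on each side is $(-1)^{c_0+[g<e]}$.

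- **Some edge of $D$ enters $v$.** Then at least two edges leave $v$, so by perfect orientation $e$ is the only edge entering $v$. Hence the edges of $D$ at $v$ are $e$ and two outgoing edges $g<h$. There is no term on the left. On the right, the two exponents are
$$[g<e]+c_0+[e<g]=c_0+1,\qquad [h<e]+c_0+[e<h]+1=c_0+2,$$
so the two terms cancel. ∎

### Step 4. Reaching the boundary

Apply the lemma repeatedly, starting from $e_i$. For every $L\ge1$ we get

$$x_{e_i}f(e_i)=\sum_P(-1)^{w(P)}\operatorname{wt}(P)\,f(\text{last edge of }P),$$

summed over the walks from $b_i$ that either have $L$ edges or reach a boundary sink sooner. Walks with $L$ edges contribute only in degrees at least $L$. Letting $L\to\infty$ and using (2), we obtain

$$x_{e_i}f(e_i)=\sum_{j}(-1)^{[j<i]}M_{ij}\,f(e_j),\tag{5}$$

summed over the non-isolated sinks $b_j$.

It remains to read off the boundary values from (3). The set $\mathcal D_{b_i}$ consists of the flows from $I$ to $J$, which touch the boundary in $U+i$. For $j\in J\setminus I$, the set $\mathcal D_{b_j}$ consists of the flows from $I$ to $J+i-j$, which touch the boundary in $U-j$. For any other sink, $\mathcal D_{b_j}$ is empty, because no edge leaves $b_j$, and so $f(e_j)=0$.

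Let $\ell(p)$ be the number of elements of $U$ less than $p$. Computing $c$ just below the top side of the rectangle gives

$$x_{e_i}f(e_i)=(-1)^{\ell(i)}Z_J,\qquad f(e_j)=(-1)^{\ell(j)}Z_{J+i-j}\quad(j\in J\setminus I).$$

Since $j\in U$ and $i\notin U$, we have $\ell(i)+\ell(j)+[j<i]\equiv s_U(i,j)\pmod 2$. So (5) is exactly (1), and Theorem 1 is proved. ∎

## 3. Arbitrary orientations

For an interior vertex $v$ and a set $D$ of edges, put

$$\kappa_v(D)=\begin{cases}
1&\text{if no edge of $D$ meets $v$,}\\
2^{m-1}&\text{if $D$ has $2m>0$ edge ends at $v$, alternately in and out around $v$,}\\
0&\text{otherwise.}
\end{cases}$$

At boundary vertices put $\kappa_v=1$. For a flow $F$, the product $\prod_v\kappa_v(F)$ is the factor $2^{\theta(F)}$ of [11] if $F$ is alternating, and is zero otherwise.

**Theorem 2** (Talaska [11, Corollary 4.3]). *In any network, let $Z_J=\sum_F\operatorname{wt}(F)\prod_v\kappa_v(F)$, summed over the flows from $I$ to $J$. Then $\Delta_J=Z_J/Z_I$ for every $J$.*

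*Proof.* Multiply the terms of the two sums in (3), respectively, by

$$\kappa_v(D+e)\prod_{z\ne v}\kappa_z(D)\qquad\text{and}\qquad\kappa_u(D-e)\prod_{z\ne u}\kappa_z(D).$$

The two formulas still agree, since both count $e$ as present at its head and absent at its tail. Steps 1, 2 and 4 are unchanged, so only the lemma needs proof.

Fix $e$, $v$ and $D\in\mathcal D_v$ as there. List the edges of $D$ at $v$, other than $e$, in cyclic order as $g_1,\dots,g_r$: first those to the right of $e$, then those to its left, each group from left to right. Since $D$ has an odd number of edges at $v$, equation (4) gives

$$[g_p<e]+c(g_p,D)\equiv c(e,D)+[e\in D]+p-1\pmod 2 .$$

The factor $\operatorname{wt}(D)\prod_{z\ne v}\kappa_z(D)$ is common to both sides, so it suffices to show

$$\sum_{p:\ g_p\text{ leaves }v}(-1)^{p-1}\kappa_v(D-g_p)=[e\notin D]\;\kappa_v(D+e).\tag{6}$$

Suppose two consecutive edges $g_p,g_{p+1}$ both leave $v$. Their two terms cancel. Every other term of (6) vanishes, because its edge set contains this adjacent outgoing pair.

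Suppose there is no such pair. The outgoing edges in the list outnumber the incoming ones by $1+[e\in D]$. This forces $e\notin D$ and the pattern out, in, out, …, in, out, with $r=2m+1$. The right side of (6) is then $2^m$. If $m=0$, the left side is $1$. If $m\ge1$, only $p=1$ and $p=r$ contribute, and each gives $2^{m-1}$. This proves (6). ∎
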